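\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CZ}{\mathcal{CZ}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bx}{\mathbf x}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\rank}{rank}

\title[Cyclotomic multiple zeta values]{Zagier-Hoffman's conjectures to leading order for levels with many prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deligne and Goncharov bounded by an explicit number $d_N(w)$ the dimension of the span of motivic multiple zeta values of level $N$ and weight $w$. The bound is attained when $N$ is a power of $2$ or $3$. It fails when $N\geq5$ is prime.

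We prove that for all $N\geq 3$ and all $w$ this dimension is at least $(1-22w^3\varphi(N)/N)\,d_N(w)$, and that an explicit family of values achieves this lower bound. For levels without small prime factors, the dimension is asymptotic to $d_N(w)$ as soon as $\varphi(N)/N$ stays below a constant depending on $w$. We also construct a relation from the golden ratio, which shows that the error terms cannot be removed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Classical cyclotomic multiple zeta values}

Let $\mu_N$ be the group of $N$th roots of unity. The cyclotomic multiple zeta values (MZV's) of level $N$ and weight $w$ are the numbers
\[
\sum_{0<n_1<\dots<n_r}\frac{\epsilon_1^{n_1}\cdots\epsilon_r^{n_r}}{n_1^{s_1}\cdots n_r^{s_r}},
\qquad \epsilon_i\in\mu_N,\quad s_1+\dots+s_r=w,\quad (s_r,\epsilon_r)\neq(1,1).
\]
We write $\CZ_{N,w}$ for the $\Q$-span of their motivic lifts. It maps onto the span of the numbers themselves, and the period conjecture says that this map is bijective. The algebraic part of Zagier-Hoffman's conjectures asks for the dimension of $\CZ_{N,w}$ and for a basis.

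Let $N\geq3$ have $\nu$ distinct prime factors. Deligne and Goncharov \cite[5.24, 5.25]{DG05} proved that $\dim_\Q\CZ_{N,w}\leq d_N(w)$, where
\begin{equation}\label{eq:DG}
\sum_{w\geq0}d_N(w)t^w=\frac1{1-(\varphi(N)/2+\nu)t+(\nu-1)t^2}.
\end{equation}

\subsubsection{Powers of $2$ and $3$}
The Deligne-Goncharov bound is attained for $N=1$ by Brown \cite{Bro12}, for $N=2,3,4,8$ by Deligne \cite{Del10} (see also \cite{Gla16}), and for all powers of $2$ and of $3$ by Hirose \cite{Hir24}. Each of these proofs shows that a matrix of the motivic coaction is invertible modulo $2$ or $3$.

\subsubsection{Other levels}
Goncharov \cite{Gon01} related the weight two part to modular curves and showed that the bound is not attained for primes $N\geq5$. Zhao \cite[Conjecture 1]{Zha08} conjectured that it is attained whenever $N$ has two distinct prime factors. Weight two at other levels is discussed further in \cite{Hir24}. If $N>1$ is prime to $6$, there is no distribution relation at $2$ or $3$, and the method of \cite{Del10,Hir24} does not apply.

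\subsection{The case of positive characteristic}

Over $\mathbb F_q[\theta]$, Im, Kim, Le, Ngo Dac and Pham \cite{IKLNDP24} found the dimension and a basis for every $N$, by one argument valid at all levels. This paper asks how much of that uniformity survives in characteristic zero. It turns out that the relevant parameter is
\[
\delta_N:=\varphi(N)/N=\prod_{p\mid N}(1-1/p).
\]

\subsection{Statement of the main theorems}

\subsubsection{Main results}

For $\bx\in(\Z/N\Z)^w$, let $Z(\bx)\in\CZ_{N,w}\otimes\Q(\mu_N)$ be the motivic lift of the regularized sum
\[
\sum_{\substack{0<n_1<\dots<n_w\\ n_i\equiv x_i \ (\mathrm{mod}\ N)}}\frac1{n_1\cdots n_w},
\]
as defined in Eq.~\eqref{eq:Z}. We put $h=\varphi(N)/2$.

\begin{theoremx}[Hoffman's problem to leading order]\label{thm:A}
Let $N\geq3$ and $w\geq1$. Let $X$ be any set of representatives of $(\Z/N\Z)^\times/\{\pm1\}$. Then the $h^w$ elements $Z(\bx)$, $\bx\in X^w$, span a $\Q(\mu_N)$-vector space of dimension at least
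\[
(h-1)^w-13\,w^3\delta_N\,h^w.
\]
\end{theoremx}

\begin{theoremx}[Zagier's problem to leading order]\label{thm:B}
For all $N\geq3$ and $w\geq1$,
\[
(1-22\,w^3\delta_N)\,d_N(w)\ \leq\ \dim_\Q\CZ_{N,w}\ \leq\ d_N(w).
\]
\end{theoremx}

No particular prime needs to divide $N$. Given $w$, $\varepsilon>0$ and a positive integer $M$, there is an $N_0$ prime to $M$ such that $\dim\CZ_{N,w}\geq(1-\varepsilon)d_N(w)$ for every multiple $N$ of $N_0$.

For levels without small prime factors, $\delta_N$ need not tend to $0$. We put $C_w=1\cdot3\cdots(2w-1)-1$.

\begin{theoremx}\label{thm:C}
Fix $w\geq2$. Let $N$ run through a sequence whose least prime factor tends to infinity, and suppose that $\delta_N\to\delta$.

1) If $\delta<1/C_w$, then $\dim\CZ_{N,w}/d_N(w)\to1$.

2) If $\delta>\sqrt{2/3}$, then $\limsup\,\dim\CZ_{N,w}/d_N(w)\leq\frac12+\frac1{3\delta^2}<1$.
\end{theoremx}

Every $\delta\in[0,1]$ occurs. In weight two, the bound is thus asymptotically attained for $\delta<1/2$, and it is missed by a positive proportion for $\delta>0.817$. Part 2 is only the usual count of three-term relations, as in \cite{Gon01}, and is included for contrast.

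Finally, no upper bound on $\delta_N$ forces equality.

\begin{theoremx}\label{thm:D}
Let $N=p_1\cdots p_\nu$ be a product of an even number $\nu\geq2$ of distinct primes congruent to $\pm1$ modulo $5$. Suppose that $p_1\equiv1\pmod4$ and that the roots of $T^2-T-1$ modulo $p_1$ are not squares (for instance $p_1=41$). Then
\[
\dim_\Q\CZ_{N,w}<d_N(w)\quad\text{for all }w\geq2.
\]
There is a sequence of such levels along which $\delta_N\to0$ and the least prime factor tends to infinity.
\end{theoremx}

So, in each weight, Zhao's prediction is correct to leading order as $\delta_N\to0$. Its exact form has counterexamples with arbitrarily many prime factors and arbitrarily small $\delta_N$.

\subsubsection{What is not proved}
These theorems fall short of a characteristic zero analogue of \cite{IKLNDP24}: they do not give the exact dimension at any new level. The lower bounds concern motivic values, and pass to complex numbers only under the period conjecture. The upper bounds hold for the numbers unconditionally. The lower bound of Theorem~\ref{thm:B} is non-trivial only for very large $N$.

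\subsubsection{Related work and borrowed ideas}
Kupers, Rudenko and Sierra \cite{KRS26} proved that multiple polylogarithms give all framed mixed Tate motives over number fields. There the arguments are not restricted to $\mu_N$.

Writing the coaction as the identity plus an error is the strategy of \cite{Del10,Bro12,Hir24}. Here the error is small on average for the complex absolute value, instead of being $p$-adically small. Sums with congruence conditions, and their Fourier relation to cyclotomic MZV's, appear in \cite{YZ14,FY25}. Lemma~\ref{lem:fourier} is a form of the known symmetry between the two sets of generators of the dihedral Lie coalgebra \cite{Gon01}, or of \'Ecalle's swap. Lemma~\ref{lem:HS} is standard (compare \cite{Alo09}), and \S\ref{sec:rough} is a path count of Peierls type. The relation in Theorem~\ref{thm:D} is a combination of closed geodesics written in Manin symbols.

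\subsection{Outline of the proof and plan of the paper}

We bound the rank of the iterated coaction by testing it against linear forms on cyclotomic units.
\begin{itemize}
\item In \S\ref{sec:symbols} we compute the Fourier transform of the coaction.
\item In \S\ref{sec:forms} we construct linear forms whose Fourier transform is prescribed on the units of $\Z/N\Z$. At a non-unit it is an average of its values at many units.
\item In \S\ref{sec:rank} we prove the two rank estimates. The first uses that a difference of two units is rarely a unit. The second uses that long chains of unimodular bases made of units are exponentially rare.
\item In \S\ref{sec:relations} we study relations in weight two.
\item In \S\ref{sec:main} we deduce Theorems~\ref{thm:A}--\ref{thm:D}.
\end{itemize}

\section{Cyclotomic MZV's and their symbols}\label{sec:symbols}

\subsection{Notation}

We fix $N\geq3$ and put $G=\Z/N\Z$ and $\zeta=e^{2\pi i/N}$. For a tuple $\ba$, we write $\ba^{(i)}$ for the tuple obtained by deleting the $i$th entry. For a finite set $Y$, the space $\C^Y$ carries its standard Hermitian structure, and we identify $\C^Y\otimes\C^{Y'}$ with $\C^{Y\times Y'}$. For a matrix $E$, we write $\|E\|$ for the operator norm and $\|E\|_\HS^2$ for the sum of the squared moduli of the entries.

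\subsection{Motivic background}\label{sec:background}

Let $\mathcal H=\bigoplus_w\mathcal H_w$ be the ring of effective motivic periods of the mixed Tate motives over $\Q(\mu_N)$ whose Kummer classes lie in the span of the $1-\zeta^a$, $a\neq0$. The space $\CZ_{N,w}\subset\mathcal H_w$ is spanned by the regularized iterated integrals $I^{\mathfrak m}(0;z_1,\dots,z_w;1)$ with $z_i\in\{0\}\cup\mu_N$.

Let $\mathcal A=\mathcal H/(2\pi i)^{\mathfrak m}\mathcal H$ and $U=\mathcal A_1$. For $\ba\in G^n$ we put
\[
I^{\mathfrak m}(\ba)=I^{\mathfrak m}(0;\zeta^{a_1},\dots,\zeta^{a_n};1).
\]
We denote by $I(\ba)$ its image in $\mathcal A$, and we set $[a]=I(a)\in U$. We use the following facts, which are due to Deligne-Goncharov \cite[\S5, \S6]{DG05} and Goncharov \cite{Gon05}. See also \cite[\S1--3]{Hir24} for this setting.

\begin{enumerate}
\item[(M1)] We have $\dim\mathcal H_w=d_N(w)$. The Hopf algebra $\mathcal A$ is the graded dual of a free associative algebra, and $u:=\dim U=h+\nu-1$.
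\item[(M2)] The space $U$ is presented by the generators $[a]$, $a\in G$, and the relations
\[
[0]=0,\qquad[-a]=[a],\qquad[da]=\sum_{b\in G,\ db=0}[a+b]\quad(d\mid N,\ da\neq0).
\]
\item[(M3)] The component in $U\otimes\mathcal A_{n-1}$ of the coproduct of an iterated integral $I^{\mathfrak a}(z_0;z_1,\dots,z_n;z_{n+1})$ is
\[
\sum_{i=1}^nI^{\mathfrak a}(z_{i-1};z_i;z_{i+1})\otimes I^{\mathfrak a}(z_0;z_1,\dots,\widehat{z_i},\dots,z_n;z_{n+1}).
\]
When all $z_j$ lie in $\{0\}\cup\mu_N$, the first factor vanishes if $z_i=0$. For $I(\ba)$, with $a_{n+1}=0$, this component equals
\begin{equation}\label{eq:coaction}
\sum_{i=1}^n[a_i-a_{i+1}]\otimes I(\ba^{(i)})-\sum_{i=2}^n[a_i-a_{i-1}]\otimes I(\ba^{(i)}).
\end{equation}
\end{enumerate}

\subsection{Symbols}

Iterating the coproduct gives the symbol map $\sigma\colon\mathcal H_w\to\mathcal A_w\to U^{\otimes w}$. Let $\Sigma_w\subset U^{\otimes w}$ be the span of the $\sigma I(\ba)$, $\ba\in G^w$.

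\begin{lemma}\label{lem:symbol}
We have $h^w\leq u^w\leq d_N(w)\leq(h+\nu)^w$ and
\[
\dim\Sigma_w\leq\dim\CZ_{N,w}\leq\dim\Sigma_w+d_N(w)-u^w.
\]
Moreover $\Sigma_w\subset U^{\otimes(w-2)}\otimes\Sigma_2$ for $w\geq2$.
\end{lemma}

\begin{proof}
By (M1), the dual of $\mathcal A_w\to U^{\otimes w}$ is injective. So $\sigma$ is surjective and its kernel has dimension $d_N(w)-u^w$. Eq.~\eqref{eq:DG} gives $d_N(w)\leq(h+\nu)d_N(w-1)$.

By (M3), an integral containing a letter $0$ has zero symbol, because this letter is deleted at some step. Hence $\sigma(\CZ_{N,w})=\Sigma_w$, which gives the two inequalities. The inclusion follows by applying Eq.~\eqref{eq:coaction} $w-2$ times.
\end{proof}

In particular, for fixed $w$ we have $d_N(w)\sim u^w\sim h^w$ as $N\to\infty$.

We view a linear form $c\colon U\to\C$ as the even function $a\mapsto c([a])$ on $G$. For $f\in\C^{G^{n-1}}$ we define $D_cf\in\C^{G^n}$ by
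\[
(D_cf)(\ba)=\sum_{i=1}^nc(a_i-a_{i+1})f(\ba^{(i)})-\sum_{i=2}^nc(a_i-a_{i-1})f(\ba^{(i)}).
\]
By Eq.~\eqref{eq:coaction},
\begin{equation}\label{eq:pairing}
(c_1\otimes\dots\otimes c_w)(\sigma I(\ba))=(D_{c_1}\cdots D_{c_w}1)(\ba).
\end{equation}

\subsection{Fourier transform}

For $f\in\C^{G^n}$ we put
\[
\widehat f(\bfm)=\sum_{\ba\in G^n}f(\ba)\zeta^{m_1a_1+\dots+m_na_n},\qquad
f^\flat(\bx)=\widehat f(x_1,x_2-x_1,\dots,x_n-x_{n-1}).
\]
With $x_0=0$, we define
\begin{equation}\label{eq:Z}
Z(\bx)=(-N)^{-w}\sum_{\ba\in G^w}I^{\mathfrak m}(\ba)\otimes\zeta^{\sum_i(x_i-x_{i-1})a_i}.
\end{equation}
Expanding the integrands in geometric series shows that $Z(\bx)$ lifts the regularized sum of the Introduction.

\begin{lemma}\label{lem:fourier}
For $f\in\C^{G^{n-1}}$ we have
\begin{align}
\widehat{D_cf}(\bfm)&=\widehat c(m_n)\widehat f(m_1,\dots,m_{n-1})\label{eq:m}\\
&\quad+\sum_{i=1}^{n-1}\bigl(\widehat c(m_i)-\widehat c(m_{i+1})\bigr)\widehat f(m_1,\dots,m_i+m_{i+1},\dots,m_n),\notag\\
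(D_cf)^\flat(\bx)&=\widehat c(x_1)f^\flat(\bx^{(1)})+\sum_{i=2}^n\widehat c(x_i-x_{i-1})\bigl(f^\flat(\bx^{(i)})-f^\flat(\bx^{(i-1)})\bigr).\label{eq:x}
\end{align}
\end{lemma}

\begin{proof}
In each term containing $f(\ba^{(i)})$ we first sum over $a_i$, using
\[
\sum_{a_i}c(a_i-b)\zeta^{m_ia_i}=\widehat c(m_i)\zeta^{m_ib}
\]
with $b=a_{i\pm1}$. This gives Eq.~\eqref{eq:m}. In the variables $x_i=m_1+\dots+m_i$, merging $m_i$ with $m_{i+1}$ deletes $x_i$, and dropping $m_n$ deletes $x_n$. This gives Eq.~\eqref{eq:x}.
\end{proof}

We call a matrix in $\mathrm{GL}_w(\Z)$ \emph{positive} if its entries are non-negative and it is not a permutation matrix.

\begin{lemma}\label{lem:expansion}
There is a list $\Gamma$ of $C_w$ positive matrices $\gamma$, with signs $s_\gamma$, which is independent of $N$ and has the following property. For all linear forms $c_1,\dots,c_w$ on $U$, with $F=\widehat{c_w}\otimes\dots\otimes\widehat{c_1}$,
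\[
\widehat{D_{c_1}\cdots D_{c_w}1}\,(\bfm)=F(\bfm)+\sum_{\gamma\in\Gamma}s_\gamma F(\gamma\bfm).
\]
\end{lemma}

\begin{proof}
Eq.~\eqref{eq:m} has $2n-1$ terms. In each of them, the argument of $\widehat c$ and the arguments of $\widehat f$ form a $\Z$-basis of the linear forms in $\bfm$, with non-negative coefficients. By iteration we get $1\cdot3\cdots(2w-1)$ terms $\pm F(\gamma\bfm)$, where $\gamma\in\mathrm{GL}_w(\Z)$ has non-negative entries.

Choosing the first term of Eq.~\eqref{eq:m} at every step gives $F(\bfm)$. Any other choice merges two variables at some step. Then some row of $\gamma$ involves both of them, so $\gamma$ is positive.
\end{proof}

\section{Linear forms on cyclotomic units}\label{sec:forms}

Let $\Z_N=\prod_{p\mid N}\Z_p$, with its Haar probability measure. Almost every $y\in\Z_N$ can be written uniquely as $y=n\,y^*$, where $n$ is a positive integer whose prime factors divide $N$ and $y^*\in\Z_N^\times$.

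For $m\in G$ and $t\in G^\times$, let $K(m,t)$ be the probability that $y^*\equiv t\pmod N$, given that $y\equiv m\pmod N$. For $g\in\C^{G^\times}$ we put
\[
\widetilde g(m)=\sum_{t\in G^\times}K(m,t)g(t),\qquad m\in G.
\]
If $m$ is a unit, then $y^*=y$, so $\widetilde g(m)=g(m)$.

Let $V\subset\C^{G^\times}$ be the space of even functions with sum zero. It has dimension $h-1$.

\begin{lemma}\label{lem:forms}
For $g\in V$, the function
\[
c_g(a)=\int_{\Z_N}g(y^*)\zeta^{-ay}\,dy
\]
is a linear form on $U$, and $\widehat{c_g}=\widetilde g$.
\end{lemma}

\begin{proof}
We check the relations (M2). The element $y^*$ is uniformly distributed in $\Z_N^\times$, so $c_g(0)=0$. Since $(-y)^*=-y^*$, the function $c_g$ is even.

Let $d\mid N$. The sum of $\zeta^{-by}$ over the $b$ with $db=0$ equals $d$ if $y\in d\Z_N$, and $0$ otherwise. Since $(dz)^*=z^*$, the substitution $y=dz$ gives
\[
\sum_{db=0}c_g(a+b)=d\int_{d\Z_N}g(y^*)\zeta^{-ay}\,dy=c_g(da).
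\]
Finally $c_g(a)=N^{-1}\sum_m\widetilde g(m)\zeta^{-am}$, so $\widehat{c_g}=\widetilde g$ by Fourier inversion.
\end{proof}

For $m\in G$ we put
\[
k(m)=\prod_{p\mid\gcd(m,N)}\frac1{p-1}.
\]

\begin{lemma}\label{lem:kernel}
1) For all $m\in G$ we have $\sum_tK(m,t)^2\leq k(m)$.

2) The average of $k(x-x')$ over $(x,x')\in(G^\times)^2$ is at most $2.31\,\delta_N$.
\end{lemma}

\begin{proof}
1) Let $d=\gcd(m,N)$. A unit $v\in\Z_N^\times$ with $v\equiv1\pmod{N/d}$ preserves the class of $m$ modulo $N$, and $(vy)^*=vy^*$. Hence $K(m,\cdot)$ is invariant under the kernel of $G^\times\to(\Z/(N/d)\Z)^\times$. This kernel has order
\[
\varphi(N)/\varphi(N/d)\geq\prod_{p\mid d}(p-1).
\]
As $K(m,\cdot)$ is a probability distribution, all its values are at most $k(m)$. The claim follows.

2) The events $p\mid x-x'$, for $p\mid N$, are independent and have probability $1/(p-1)$. So the average equals
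\[
\prod_{p\mid N}\Bigl(1-\frac1{p-1}+\frac1{(p-1)^2}\Bigr)=\delta_N\prod_{p\mid N}\Bigl(1+\frac1{(p-1)^3}\Bigr).
\]
The last product is at most $2\cdot\frac98\cdot\exp\bigl(\sum_{j\geq2}(2j)^{-3}\bigr)<2.31$.
\end{proof}

\section{Rank estimates}\label{sec:rank}

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:HS}
If an endomorphism $E$ of $\C^Y$ acts as $-1$ on a subspace $W$, then $\dim W\leq\|E\|_\HS^2$.
\end{lemma}

\begin{proof}
Compute $\|E\|_\HS^2$ in an orthonormal basis which contains a basis of $W$.
\end{proof}

\begin{lemma}\label{lem:fresh}
Let $\gamma_1,\dots,\gamma_L$ be positive matrices. Put $M_0=1$ and $M_j=\gamma_jM_{j-1}$. Among the rows of $M_0,\dots,M_L$ there are $w+L$ pairwise non-proportional primitive vectors.
\end{lemma}

\begin{proof}
All rows are primitive, since the $M_j$ are unimodular. Let $\Lambda_j$ be the simplicial cone spanned by the rows of $M_j$. Then $\Lambda_0\supset\Lambda_1\supset\cdots$.

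Let $1\leq j\leq L$. As $\gamma_j$ is positive, one of its rows has at least two non-zero entries. The corresponding row $r_j$ of $M_j$ lies in $\Lambda_{j-1}$, but not on an extreme ray of $\Lambda_{j-1}$. It is therefore not on an extreme ray of any of the larger cones $\Lambda_i$, $i<j$. So $r_j$ is not proportional to a row of $M_i$ for $i<j$. We take the rows of $M_0$ together with $r_1,\dots,r_L$.
\end{proof}

\subsection{Arbitrary levels}\label{sec:all}

Let $X$ be as in Theorem~\ref{thm:A}. We identify $\C^X$ with the space of even functions on $G^\times$, so that $V\subset\C^X$. Following Eq.~\eqref{eq:x}, we define an endomorphism $T_n$ of $\C^X\otimes\C^{X^{n-1}}=\C^{X^n}$ by
\[
T_n(g\otimes f)(\bx)=g(x_1)f(\bx^{(1)})+\sum_{i=2}^n\widetilde g(x_i-x_{i-1})\bigl(f(\bx^{(i)})-f(\bx^{(i-1)})\bigr).
\]
We put $\Theta_1=1$ and $\Theta_n=T_n\circ(1\otimes\Theta_{n-1})$.

\begin{proposition}\label{prop:all}
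We have $\dim\ker\Theta_w\leq13\,w^3\delta_Nh^w$.
\end{proposition}

\begin{proof}
Write $T_n=1+E_n$. Up to signs, $E_n$ is the sum of the $2(n-1)$ operators
\[
E_{ij}\colon g\otimes f\longmapsto\bigl(\bx\mapsto\widetilde g(x_i-x_{i-1})f(\bx^{(j)})\bigr),
\]
where $2\leq i\leq n$ and $j\in\{i-1,i\}$.

Fix $\bx\in X^n$ and put $m=x_i-x_{i-1}$. The row $\bx$ of $E_{ij}$ has the entry $K(m,t)+K(m,-t)$ in the column $(t,\bx^{(j)})$, for $t\in X$, and zeros elsewhere. By Lemma~\ref{lem:kernel}, Part 1, its squared norm is at most $2k(m)$.

The sets $X^2$ and $(-X)^2$ are disjoint, and $k$ is even. So the average of $k(x-x')$ over $X^2$ is at most twice its average over $(G^\times)^2$. By Lemma~\ref{lem:kernel}, Part 2, we get $\|E_{ij}\|_\HS^2\leq9.24\,\delta_Nh^n$. The triangle inequality and Lemma~\ref{lem:HS} yield
\[
\dim\ker T_n\leq\|E_n\|_\HS^2\leq37(n-1)^2\delta_Nh^n.
\]
Since $\dim\ker\Theta_n\leq\dim\ker T_n+h\dim\ker\Theta_{n-1}$, we conclude that
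\[
\dim\ker\Theta_w\leq37\,\delta_Nh^w\sum_{n=1}^w(n-1)^2\leq13\,w^3\delta_Nh^w.\qedhere
\]
\end{proof}

\subsection{Levels without small prime factors}\label{sec:rough}

Let $w\geq2$ and $Y=(G^\times)^w$. For $\omega\in\C^Y$, let $\widetilde\omega\in\C^{G^w}$ be obtained by applying $g\mapsto\widetilde g$ in each variable. With the notation of Lemma~\ref{lem:expansion}, we define an endomorphism $\Psi$ of $\C^Y$ by
\[
(\Psi\omega)(\bfm)=\omega(\bfm)+\sum_{\gamma\in\Gamma}s_\gamma\,\widetilde\omega(\gamma\bfm),\qquad\bfm\in Y.
\]

\begin{proposition}\label{prop:rough}
Fix $L\geq1$. Let $P$ be the least prime factor of $N$. As $P\to\infty$ we have
\[
\dim\ker\Psi\leq\Bigl((C_w\delta_N)^L+O_{w,L}(1/P)\Bigr)\varphi(N)^w.
\]
\end{proposition}

\begin{proof}
We write $C=C_w\geq2$. The proof has two steps.

\medskip
\noindent{\bf Step 1.} We reduce to counting chains of units.

Write $\Psi=1+E_0+E_1$, where $E_0$ collects the terms with $\gamma\bfm\in Y$ and $E_1$ collects the others. Since $\widetilde\omega=\omega$ on $Y$ and each $\gamma$ permutes $G^w$, the operator $E_0$ is a signed sum of $C$ partial permutation matrices. Thus $\|E_0\|\leq C$.

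Suppose that $\gamma\bfm\notin Y$. By Lemma~\ref{lem:kernel}, Part 1, the linear form $\omega\mapsto\widetilde\omega(\gamma\bfm)$ has squared norm at most
\[
\prod_ik((\gamma\bfm)_i)\leq\frac1{P-1}.
\]
Hence $\|E_1\|_\HS^2\leq C^2\varphi(N)^w/(P-1)$.

Put $S=\sum_{j=0}^{L-1}(-E_0)^j$. Then $\|S\|\leq C^L$ and
\[
S\Psi=1-(-E_0)^L+SE_1.
\]
So $SE_1$ acts as $-1$ on $\ker\Psi\cap\ker E_0^L$. Lemma~\ref{lem:HS} gives
\begin{equation}\label{eq:step1}
\dim\ker\Psi\leq\rank E_0^L+\frac{C^{2L+2}}{P-1}\varphi(N)^w.
\end{equation}

\medskip
\noindent{\bf Step 2.} We bound the number of non-zero rows of $E_0^L$.

If the row $\bfm$ is non-zero, there are $\gamma_1,\dots,\gamma_L\in\Gamma$ such that
\[
\bfm,\ \gamma_1\bfm,\ \gamma_2\gamma_1\bfm,\ \dots,\ \gamma_L\cdots\gamma_1\bfm
\]
all lie in $Y$. Fix one of the $C^L$ sequences and put $r=w+L$. By Lemma~\ref{lem:fresh}, there are $r$ pairwise non-proportional primitive linear forms, depending only on the sequence, which take unit values at $\bfm$.

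If $P$ is large in terms of $w$ and $L$, these forms are pairwise independent modulo every $p\mid N$. By inclusion-exclusion, the proportion of $\mathbb F_p^w$ on which none of them vanishes is at most
\[
1-\frac rp+\binom r2\frac1{p^2}=\Bigl(1-\frac1p\Bigr)^r\bigl(1+O_r(p^{-2})\bigr).
\]
By the Chinese remainder theorem, the number of such $\bfm\in G^w$ is at most
\[
N^w\delta_N^r\bigl(1+O_r(1/P)\bigr)=\varphi(N)^w\delta_N^L\bigl(1+O_r(1/P)\bigr).
\]
We sum over the $C^L$ sequences and insert the result in Eq.~\eqref{eq:step1}.
\end{proof}

\section{Relations in weight two}\label{sec:relations}

\subsection{Three-term relations}

By Eq.~\eqref{eq:coaction},
\[
\sigma I(a_1,a_2)=[a_1-a_2]\otimes[a_2]+[a_2]\otimes[a_1]-[a_1-a_2]\otimes[a_1].
\]
Put $(a,b,c)=(a_1-a_2,a_2,-a_1)$. The image of $\Sigma_2$ in $\bigwedge^2U$ is then spanned by the elements
\begin{equation}\label{eq:triangle}
[a]\wedge[b]+[b]\wedge[c]+[c]\wedge[a],\qquad a+b+c=0.
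\end{equation}

\begin{lemma}\label{lem:count}
We have $\dim\Sigma_2\leq u(u+1)/2+N^2/12+O(N)$.
\end{lemma}

\begin{proof}
Up to sign, the element \eqref{eq:triangle} depends only on the orbit of $(a,b,c)$ under $S_3\times\{\pm1\}$. Each non-trivial element of this group fixes $O(N)$ triples. So there are $N^2/12+O(N)$ orbits. The kernel of $U^{\otimes2}\to\bigwedge^2U$ has dimension $u(u+1)/2$.
\end{proof}

\subsection{A relation attached to the golden ratio}

\begin{proposition}\label{prop:golden}
If $N$ is as in Theorem~\ref{thm:D}, then $\Sigma_2\neq U^{\otimes2}$.
\end{proposition}

\begin{proof}
Let $R\subset G^\times$ be the set of the $2^\nu$ roots of $T^2-T-1$. Fix $\alpha_0\in R$. For $\alpha\in R$, put $\varepsilon(\alpha)=(-1)^j$, where $j$ is the number of primes $p\mid N$ with $\alpha\not\equiv\alpha_0\pmod p$.

Let $\chi$ be the Legendre symbol modulo $p_1$ on $G^\times$, extended by zero to $G$. By hypothesis, $\chi(-1)=1$ and $\chi(\alpha)=-1$ for all $\alpha\in R$. We define $\psi=\psi_++\psi_-$ on $G^2$ by
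\[
\psi_\pm(a,b)=\chi(a)\sum_{\alpha\in R,\ b=\pm\alpha a}\varepsilon(\alpha).
\]
The function $\psi$ is even in each variable and is supported on $(G^\times)^2$. Since $-\alpha_0\notin R$, we have $\psi(1,\alpha_0)=1$.

\medskip
\noindent{\bf Step 1.} The function $\psi$ is antisymmetric.

The involution $\alpha\mapsto\alpha'=-1/\alpha$ of $R$ changes the root at every prime. As $\nu$ is even, $\varepsilon(\alpha')=\varepsilon(\alpha)$. The condition $b=\pm\alpha a$ is equivalent to $a=\mp\alpha'b$, and it implies $\chi(b)=-\chi(a)$. Hence $\psi_\pm(a,b)=-\psi_\mp(b,a)$.

\medskip
\noindent{\bf Step 2.} The function $\psi$ defines a bilinear form on $U$.

Let $p\mid N$. Changing the root $\alpha$ only at $p$ reverses $\varepsilon(\alpha)$ and does not change $\alpha a$ modulo $N/p$. So $\psi(a,\cdot)$ sums to zero on every coset of $(N/p)G$.

Now let $d\mid N$ with $d>1$. Each coset of the $d$-torsion of $G$ is a union of cosets of $(N/p)G$ for any prime $p\mid d$, and $dG$ contains no unit. So both sides of the distribution relation in (M2) vanish for $\psi(a,\cdot)$. By Step 1, the same holds in the first variable.

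\medskip
\noindent{\bf Step 3.} The form $\psi$ vanishes on the elements \eqref{eq:triangle}.

Let $a+b+c=0$. As $\alpha^2=\alpha+1$, we have $b=\alpha a$ if and only if $c=-\alpha b$. In that case $\chi(b)=-\chi(a)$. Hence $\psi_+(a,b)+\psi_-(b,c)=0$. Summing over the cyclic permutations of $(a,b,c)$ gives
\[
\psi(a,b)+\psi(b,c)+\psi(c,a)=0.
\]

Thus $\psi$ is a non-zero linear form on $U^{\otimes2}$ which vanishes on $\Sigma_2$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $g_1,\dots,g_w\in V$ and $\bx\in X^w$. By Lemma~\ref{lem:forms} and Eqs.~\eqref{eq:x}, \eqref{eq:pairing} and \eqref{eq:Z},
\begin{align*}
\Theta_w(g_1\otimes\dots\otimes g_w)(\bx)&=(D_{c_{g_1}}\cdots D_{c_{g_w}}1)^\flat(\bx)\\
&=(-N)^w(c_{g_1}\otimes\dots\otimes c_{g_w})(\sigma Z(\bx)).
\end{align*}
So the rank of the family $(Z(\bx))_{\bx\in X^w}$ is at least the rank of $\Theta_w$ on $V^{\otimes w}$. By Proposition~\ref{prop:all}, this is at least $(h-1)^w-13w^3\delta_Nh^w$.
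\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We first note that
\[
\frac{\nu+1}{h\,\delta_N}=\frac{2(\nu+1)N}{\varphi(N)^2}\leq2(\nu+1)\prod_{p\mid N}\frac p{(p-1)^2}\leq9,
\]
because $p/(p-1)^2$ equals $2$ for $p=2$, equals $3/4$ for $p=3$, and is at most $5/16$ otherwise. By Lemma~\ref{lem:symbol} and Bernoulli's inequality,
\[
(h-1)^w\geq\Bigl(1-\frac{\nu+1}{h+\nu}\Bigr)^wd_N(w)\geq(1-9w\delta_N)\,d_N(w).
\]
Since $h^w\leq d_N(w)$ and $9w+13w^3\leq22w^3$, the lower bound follows from Theorem~\ref{thm:A}. The upper bound is (M1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
1) Consider the linear map from $V^{\otimes w}$ to the dual of $\Sigma_w\otimes\C$ which sends $g_w\otimes\dots\otimes g_1$ to the restriction of $c_{g_1}\otimes\dots\otimes c_{g_w}$. By Eq.~\eqref{eq:pairing} and Lemmas~\ref{lem:expansion} and \ref{lem:forms}, its kernel lies in $\ker\Psi$. Hence
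\[
\dim\CZ_{N,w}\geq\dim\Sigma_w\geq(h-1)^w-\dim\ker\Psi.
\]
For every $L$, Proposition~\ref{prop:rough} now gives
\[
\liminf\frac{\dim\CZ_{N,w}}{d_N(w)}\geq1-2^w(C_w\delta)^L.
\]
We let $L$ tend to infinity.

2) By Lemma~\ref{lem:symbol},
\begin{equation}\label{eq:upper}
\dim\CZ_{N,w}\leq d_N(w)-u^{w-2}\bigl(u^2-\dim\Sigma_2\bigr).
\end{equation}
We conclude by Lemma~\ref{lem:count}, since $d_N(w)\sim u^w$ and $u\sim\delta N/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The inequality follows from Eq.~\eqref{eq:upper} and Proposition~\ref{prop:golden}.

Let $\phi=(1+\sqrt5)/2$. The field $\Q(\sqrt\phi)$ has both real and non-real embeddings, so it is not contained in the abelian field $\Q(\sqrt5,i)$. By Chebotarev's theorem, infinitely many primes split completely in $\Q(\sqrt5,i)$ but not in $\Q(\sqrt\phi,i)$. Each of them can serve as $p_1$.

The sum of $1/p$ over the primes $p\equiv\pm1\pmod5$ diverges. So we can choose an odd number of further primes $p_2,\dots,p_\nu>p_1$ in these classes such that $\delta_N<1/p_1$. Letting $p_1\to\infty$ gives the required sequence.
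\end{proof}

\begin{thebibliography}{99}

\bibitem{Alo09} N. Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. 18 (2009), 3--15.

\bibitem{Bro12} F. Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. 175 (2012), 949--976.

\bibitem{Del10} P. Deligne, \emph{Le groupe fondamental unipotent motivique de $\mathbb G_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES 112 (2010), 101--141.

\bibitem{DG05} P. Deligne and A. B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005), 1--56.

\bibitem{FY25} H. Furusho and K. Yaddaden, \emph{An alternative $\Q$-form of the cyclotomic double shuffle Lie algebra}, arXiv:2502.00742.

\bibitem{Gla16} C. Glanois, \emph{Motivic unipotent fundamental groupoid of $\mathbb G_m\setminus\mu_N$ for $N=2,3,4,6,8$ and Galois descents}, J. Number Theory 160 (2016), 334--384.

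\bibitem{Gon01} A. B. Goncharov, \emph{The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$}, Duke Math. J. 110 (2001), 397--487.

\bibitem{Gon05} A. B. Goncharov, \emph{Galois symmetries of fundamental groupoids and noncommutative geometry}, Duke Math. J. 128 (2005), 209--284.

\bibitem{Hir24} M. Hirose, \emph{Mixed Tate motives and cyclotomic multiple zeta values of level $2^n$ or $3^n$}, arXiv:2408.15975.

\bibitem{IKLNDP24} B.-H. Im, H. Kim, K. N. Le, T. Ngo Dac and L. H. Pham, \emph{Zagier-Hoffman's conjectures in positive characteristic II}, arXiv:2402.11539.

\bibitem{KRS26} A. Kupers, D. Rudenko and I. Sierra, \emph{Mixed Tate motives over number fields}, arXiv:2608.26392.

\bibitem{YZ14} H. Yuan and J. Zhao, \emph{Multiple divisor functions and multiple zeta values at level $N$}, arXiv:1408.4983.

\bibitem{Zha08} J. Zhao, \emph{Multiple polylogarithm values at roots of unity}, arXiv:0810.1064.

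\end{thebibliography}

\end{document}
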